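\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{\indent\sc Theorem}[section]
\newtheorem{lem}[thm]{\indent\sc Lemma}
\newtheorem{cor}[thm]{\indent\sc Corollary}
\newtheorem{prop}[thm]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{\indent\sc Definition}
\newtheorem{ques}[thm]{\indent\sc Question}
\newtheorem{rem}[thm]{\indent\sc Remark}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\At}{\operatorname{At}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Psub}{\mathbb{P}_{\mathrm{sub}}}
\newcommand{\reg}{\mathrm{reg}}

\title[MRC fibrations and pseudo-effective tangent bundles]
{Non-isotrivial MRC fibrations of projective manifolds \\ with pseudo-effective tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
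\subjclass[2020]{Primary 14J60, Secondary 14E30, 14M22, 32J25}
\keywords{Pseudo-effective tangent bundle, MRC fibration, Toric vector bundle, Anticanonical divisor}

\begin{document}

\begin{abstract}
In this paper, we construct smooth projective varieties with pseudo-effective tangent bundle whose MRC fibrations have maximal variation. The base can be any abelian variety. This answers a question of Matsumura and Zhong on local triviality in the negative. We reduce their second question, on the bigness of the anticanonical divisor, to Mori fiber spaces, and answer it for surfaces. We also give a threefold whose tangent bundle is almost nef but not pseudo-effective.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{DPS94}, Demailly, Peternell, and Schneider proved that a compact K\"ahler manifold with nef tangent bundle is, up to a finite \'etale cover, a smooth family of Fano manifolds over a torus. Later, Cao \cite{Cao} proved that the Albanese map of a projective manifold is locally trivial whenever the anticanonical divisor is nef. Thus, in the projective case, nefness of the tangent bundle forbids the Fano fibers to vary.

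The aim of this paper is to show that pseudo-effectivity does not forbid variation. Pseudo-effectivity is understood in the strong sense of Definition \ref{psef}. Under this hypothesis, Hosono, Iwai, and Matsumura described the maximal rationally connected (MRC) fibration.

\begin{thm}\cite[Theorem 1.1]{HIM}\label{HIM}
Let $X$ be a smooth projective variety with pseudo-effective tangent bundle. Then the MRC fibration of $X$ is a smooth morphism $f\colon X\to Y$ onto a finite \'etale quotient of an abelian variety. If moreover $T_X$ has a Griffiths semipositive singular Hermitian metric, then $f$ is locally trivial.
\end{thm}

Matsumura and Qing \cite{MQ} extended this structure theorem to compact K\"ahler manifolds. When the metric exists, $f$ is even locally constant (see \cite{Mul}, \cite{MQ}). Recently, Matsumura and Zhong asked how much of the nef case survives without such a metric.

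\begin{ques}\cite{MZ}\label{question}
Let $X$ be a compact K\"ahler manifold with pseudo-effective tangent bundle.
\begin{enumerate}
\item Is the MRC fibration of $X$ locally trivial?
\item If $X$ is rationally connected, is $-K_X$ big?
\end{enumerate}
\end{ques}

Our main result settles the first question. Local triviality fails over every base point, and the fibers can vary in every direction.

\begin{thm}\label{main}
Let $Y$ be an abelian variety of positive dimension. There exist a smooth projective variety $X$ and a smooth morphism $f\colon X\to Y$ with the following properties.
\begin{enumerate}
\item $T_X$ is weakly positive. In particular, it is pseudo-effective.
\item Every fiber $X_y$ is a $\PP^2$-bundle over $\PP^2$. In particular, $f$ is both the MRC fibration and the Albanese map of $X$.
\item For every $y\in Y$, at most six points $y'\in Y$ satisfy $X_{y'}\simeq X_y$.
\end{enumerate}
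\end{thm}

The variety $X$ compactifies a torsor under a nef vector bundle $M$. Its tangent bundle is generically a quotient of an extension of trivial bundles by $M$. Such an extension is nef whatever its class is, so the class of the torsor is free to vary with $y$. We have the following corollary.

\begin{cor}\label{metric}
For $X$ as in Theorem \ref{main}, there is an ample line bundle $A$ such that $\Sym^k(T_X)\otimes A$ has a Griffiths semipositive singular Hermitian metric for every $k>0$, but $T_X$ has no such metric.
\end{cor}

We do not settle the second question in general, but we reduce it to Mori fiber spaces.

\begin{thm}\label{mmp}
Let $X$ be a smooth projective variety with pseudo-effective tangent bundle. Let $X\dashrightarrow X'$ be a finite sequence of divisorial contractions and flips of a $K_X$-minimal model program. Then $-K_X$ is big if and only if $-K_{X'}$ is big.
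\end{thm}

\begin{cor}\label{bigcor}
Let $X$ be a smooth projective variety with pseudo-effective tangent bundle. Then $-K_X$ is big in each of the following cases.
\begin{enumerate}
\item Some minimal model program of $X$ ends with a Fano variety.
\item There is a birational morphism from $X$ to a normal projective variety $Z$ such that $-K_Z$ is $\mathbb{Q}$-Cartier and big.
\item $X$ is a rational surface.
\end{enumerate}
\end{cor}

Finally, we compare pseudo-effectivity with almost nefness. Ejiri, Fujino, and Iwai \cite{EFI} showed that these notions differ for vector bundles. We show that they already differ for tangent bundles.

\begin{thm}\label{almost}
There is a smooth projective threefold whose tangent bundle is almost nef but not pseudo-effective.
\end{thm}

\section{Notation and known results}

We work over $\mathbb{C}$. For a vector bundle $E$, we write $\PP(E)$ for the bundle of rank one quotients and $\Psub(E)$ for the bundle of lines in $E$.

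\begin{dfn}\cite{Nak}, \cite{DPS01}\label{psef}
Let $E$ be a vector bundle on a smooth projective variety $X$.
\begin{enumerate}
\item $E$ is \emph{weakly positive at} $x\in X$ if, given an ample line bundle $A$ and an integer $a>0$, some integer $b>0$ makes $\Sym^{ab}(E)\otimes A^b$ globally generated at $x$.
\item $E$ is \emph{pseudo-effective} if (1) holds at some point. It is \emph{weakly positive} if (1) holds on a non-empty Zariski open set.
\item $E$ is \emph{almost nef} if it is nef on every curve not contained in a fixed countable union of proper subvarieties.
\end{enumerate}
\end{dfn}

A nef bundle is weakly positive at every point, and an extension of nef bundles is nef (see \cite[Section 6.2]{Laz}). Pseudo-effectivity has the following analytic description.

\begin{thm}\cite[Theorem 1.2 (3)]{Iwa}\label{iwai}
A vector bundle $E$ on a smooth projective variety is pseudo-effective if and only if, for some ample line bundle $A$, all the bundles $\Sym^k(E)\otimes A$ with $k>0$ carry Griffiths semipositive singular Hermitian metrics.
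\end{thm}

We also need the notion on singular varieties. For a normal projective variety $X$, we call $T_X$ \emph{pseudo-effective} if there is a Weil divisor $A$ with the following property:
\begin{equation}\label{gg}
\parbox{0.85\textwidth}{for every $a>0$ there is $b>0$ such that, on $X_{\reg}$, the bundle $\Sym^{ab}(T_X)\otimes\OO(bA)$ is generated by its global sections at a general point.}
\end{equation}
Adding an effective divisor to $A$ preserves \eqref{gg}, so $A$ may be taken very ample. For smooth $X$ we recover Definition \ref{psef} by choosing a very general point. The following lemma is used in the same way in \cite{Mat}.

\begin{lem}\label{descent}
Let $\varphi\colon X\dashrightarrow X'$ be a birational contraction of normal projective varieties. If $T_X$ is pseudo-effective, then so is $T_{X'}$.
\end{lem}

\begin{proof}
The map $\varphi^{-1}$ is an open immersion outside a subset of codimension at least two in $X'$. Hence the sections in \eqref{gg} extend over $X'_{\reg}$, with $A$ replaced by $\varphi_*A$.
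\end{proof}

The next lemma is a form of the differentiation argument of \cite{EKL}.

\begin{lem}\label{mult}
Let $P$ be a smooth quasi-projective variety, and let $H$ be an ample line bundle such that $T_P\otimes H$ is globally generated. Let $\Gamma\subset P$ be an irreducible complete curve, and let $s\neq0$ be a section of a line bundle $N$ on $P$. Then
$$
\mult_q s\ \ge\ -\frac{N\cdot \Gamma}{H\cdot \Gamma}\qquad\text{for every } q\in \Gamma .
$$
\end{lem}

\begin{proof}
Put $j:=\min_{q\in\Gamma}\mult_q s$. The terms of order $j$ in the Taylor expansions of $s$ form a non-zero section of $(\Sym^j\Omega_P\otimes N)|_\Gamma$. Since $\Omega_P$ is a subbundle of a direct sum of copies of $H$, we obtain a non-zero section of $(H^j\otimes N)|_\Gamma$. Therefore $jH\cdot\Gamma+N\cdot\Gamma\ge0$.
\end{proof}

\section{A nef vector bundle mapping to $T_{\Psub(V)}$}

For a vector bundle $E$ on a smooth variety $B$, we denote by $\At(E)$ its Atiyah bundle. This is the sheaf of differential operators $E\to E$ of order at most one with scalar symbol. It fits into the exact sequence
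$$
0\to \mathcal{E}nd(E)\to \At(E)\xrightarrow{\ \sigma\ } T_B\to0 .
$$
Local sections of $\At(E)$ are infinitesimal automorphisms of the pair $(B,E)$, so they act on $p\colon\Psub(E)\to B$. This gives a bundle map $p^*\At(E)\to T_{\Psub(E)}$ whose composite with $dp$ is $p^*\sigma$.

\begin{prop}\label{key}
Let $M\ne0$ be a nef vector bundle on a smooth projective variety $B$. Assume that there are a nef vector bundle $G$ and an $\OO_B$-linear map $\beta\colon G\to\At(M)$ such that $\sigma\circ\beta$ is generically surjective. Then, for every extension
\begin{equation}\label{ext}
0\to M\to V\to\OO_B\to0,
\end{equation}
the tangent bundle of $X:=\Psub(V)$ is weakly positive.
\end{prop}

\begin{proof}
Let $\mathcal{A}\subset\At(V)$ consist of the operators $D$ which preserve $M$ and act on $V/M=\OO_B$ as the derivation $\sigma(D)$. This is an $\OO_B$-submodule. Restriction to $M$ gives a map $\mathcal{A}\to\At(M)$, which is surjective because \eqref{ext} splits locally. An operator in the kernel has zero symbol, kills $M$, and takes values in $M$. So the kernel is $\mathcal{H}om(V/M,M)=M$.

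Set $\mathcal{E}:=\mathcal{A}\times_{\At(M)}G$. We have an exact sequence
$$
0\to M\to\mathcal{E}\to G\to0,
$$
hence $\mathcal{E}$ is a nef vector bundle. Consider the composite
$$
\alpha\colon p^*\mathcal{E}\to p^*\At(V)\to T_X .
$$
Let $B_0\subset B$ be a non-empty Zariski open set on which $\sigma\circ\beta$ is surjective, and put $U:=p^{-1}(B_0)\setminus\Psub(M)$. We claim that $\alpha$ is surjective on $U$.

A point $x\in U$ is a line $\ell\subset V_z$ not contained in $M_z$, where $z=p(x)$. The vertical tangent space at $x$ is
$$
\operatorname{Hom}(\ell,V_z/\ell)\simeq\operatorname{Hom}(V_z/M_z,M_z),
$$
and $\alpha$ maps $M_z\subset\mathcal{E}_z$ isomorphically onto it. Moreover $dp\circ\alpha$ is surjective at $x$, since $z\in B_0$. This proves the claim.

The bundle $p^*\mathcal{E}$ is nef, so it is weakly positive at every point. The maps $\Sym^{ab}\alpha$ are surjective on $U$. Therefore $T_X$ is weakly positive at every point of $U$.
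\end{proof}

We now produce a bundle $M$ which has non-zero $H^1$ and satisfies these assumptions. For $d\ge3$, define a rank two bundle $M_d$ on $\PP^2$ by
\begin{equation}\label{Md}
0\to\OO_{\PP^2}(-d)\xrightarrow{\ (x_0^d,\,x_1^d,\,x_2^d)\ }\OO_{\PP^2}^{\oplus3}\to M_d\to0 .
\end{equation}
It is globally generated, and it is equivariant for the diagonal torus $\mathbb{T}\simeq(\mathbb{C}^*)^2$. We have
$$
c_1(M_d)=d,\qquad H^0(\PP^2,M_d)=\mathbb{C}^3,\qquad H^1(\PP^2,M_d)\simeq H^2(\PP^2,\OO(-d))\ne0 .
$$
The fact that nef toric vector bundles can have higher cohomology appears in the work of Hering, Musta\c{t}\u{a}, and Payne \cite{HMP}.

\begin{cor}\label{keycor}
Let $L$ be a nef line bundle on an abelian variety $Y$. Set $B:=Y\times\PP^2$ and $M:=L\boxtimes M_d$. Then $\Psub(V)$ has weakly positive tangent bundle for every extension \eqref{ext}.
\end{cor}

\begin{proof}
The bundle $M$ is nef. Let $\mathfrak{t}$ be the Lie algebra of $\mathbb{T}$, and set
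$$
G:=\mathrm{pr}_Y^*\At(L)\oplus(\mathfrak{t}\otimes\OO_B).
$$
Since $T_Y$ is trivial, $G$ is a successive extension of trivial line bundles, so it is nef. Sections of $\At(L)$ act on $L\boxtimes M_d$ through the first factor. The algebra $\mathfrak{t}$ acts through the equivariant structure of the second factor. Extending $\OO_B$-linearly, we obtain $\beta\colon G\to\At(M)$. Its symbol is surjective over $Y\times\{x_0x_1x_2\neq0\}$. Thus Proposition \ref{key} applies.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{metric}}

First, we study the varieties which will occur as fibers. For $e\in H^1(\PP^2,M_d)$, let
$$
0\to M_d\to V_e\to\OO_{\PP^2}\to0
$$
be the corresponding extension, and put $F_e:=\Psub(V_e)$. We regard $e$ as an element of $H^2(\PP^2,\OO(-d))$. The group $\mathrm{PGL}_3$ acts on the set of lines in this space.

\begin{lem}\label{isom}
Let $e,e'$ be non-zero classes with $F_e\simeq F_{e'}$. Then $\mathbb{C}e=g^*(\mathbb{C}e')$ for some $g$ in the group $\mathbb{T}\rtimes\mathfrak{S}_3$ of monomial transformations of $\PP^2$.
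\end{lem}

\begin{proof}
We first show that the projection $F_e\to\PP^2$ is intrinsic. The divisor $D:=\Psub(M_d)\subset F_e$ is a member of the dual of the tautological subbundle. On any line in $\PP^2$, the bundle $M_d$ has a line subbundle of positive degree. This subbundle defines a curve on which $D$ is negative. So $D$ is effective and not nef.

The Picard number of $F_e$ is two. Suppose that $F_e$ had a second contraction of fiber type with positive-dimensional base. Then there would be two non-proportional classes which are nef and not big. They would span both the nef cone and the pseudo-effective cone, which contradicts the existence of $D$.

Hence an isomorphism $F_e\simeq F_{e'}$ lies over some $g\in\mathrm{PGL}_3$, and
$$
V_e\simeq g^*V_{e'}\otimes\OO(k)
$$
for some integer $k$. Comparing first Chern classes, we get $k=0$.

Since $e\neq0$, the connecting map $H^0(\OO_{\PP^2})\to H^1(M_d)$ is injective. Thus $H^0(V_e)=H^0(M_d)$, and $M_d$ is the subsheaf of $V_e$ generated by global sections. The same holds for $e'$. Therefore our isomorphism restricts to an isomorphism $M_d\simeq g^*M_d$, which carries $e$ to a non-zero multiple of $g^*e'$.

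The sequence \eqref{Md} is the evaluation sequence of $M_d$. So we obtain an isomorphism between \eqref{Md} and its pull-back by $g$. On $\OO(-d)$ this isomorphism is unique up to a scalar, hence $\mathbb{C}e=g^*(\mathbb{C}e')$ in $H^2(\PP^2,\OO(-d))$. It also follows that $g$ preserves the span of $x_0^d,x_1^d,x_2^d$. The only $d$-th powers of linear forms in this span are the multiples of the $x_i^d$. Therefore $g$ is monomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We argue in three steps.

Step 1. We construct $X$. Take a very ample line bundle $L$ on $Y$ and a basis $s_0,\dots,s_{N-1}$ of $H^0(Y,L)$. Put $d:=2N+2$. The space $H^2(\PP^2,\OO(-d))$ has a basis consisting of the Laurent monomials of degree $-d$ with all exponents negative. Among them are
$$
\varepsilon_j:=x_0^{-(1+j)}\,x_1^{-(d-2-j)}\,x_2^{-1}\qquad(0\le j\le 2N-1).
$$
We define
$$
e:=\sum_{k=0}^{N-1}s_k\otimes(\varepsilon_{2k}+\varepsilon_{2k+1})\ \in\ H^0(Y,L)\otimes H^1(\PP^2,M_d).
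$$
By the K\"unneth formula, $e$ is a class in $H^1(Y\times\PP^2,L\boxtimes M_d)$. Let $V$ be the corresponding extension of $\OO_{Y\times\PP^2}$ by $L\boxtimes M_d$. Set $X:=\Psub(V)$, and let $f\colon X\to Y$ be the projection.

Step 2. The morphism $f$ is smooth. After trivializing $L_y$, its fiber over $y$ is $F_{e(y)}$, where
$$
e(y)=\sum_{k=0}^{N-1} s_k(y)(\varepsilon_{2k}+\varepsilon_{2k+1})\neq0 .
$$
The fibers are rational and $Y$ is an abelian variety, so we obtain (2). Assertion (1) is Corollary \ref{keycor}.

Step 3. We prove (3). Suppose first that the lines $\mathbb{C}e(y)$ and $\mathbb{C}e(y')$ lie in the same $\mathbb{T}$-orbit. An element of $\mathbb{T}$ multiplies $\varepsilon_j$ by a scalar of the form $c\lambda^j$, with $c$ and $\lambda$ independent of $j$. Hence there are $c,\lambda\in\mathbb{C}^*$ such that
$$
s_k(y')=c\lambda^{2k}s_k(y)=c\lambda^{2k+1}s_k(y)\qquad\text{for all }k .
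$$
Taking $k$ with $s_k(y)\ne0$, we find $\lambda=1$. Since $L$ is very ample, it follows that $y=y'$.

Now fix $y$. By Lemma \ref{isom}, if $X_{y'}\simeq X_y$, then $\mathbb{C}e(y')$ lies in the $\mathbb{T}\rtimes\mathfrak{S}_3$-orbit of $\mathbb{C}e(y)$. This orbit is a union of at most six $\mathbb{T}$-orbits. We have just seen that each of them accounts for at most one point $y'$, which proves (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{metric}]
The first assertion follows from Theorem \ref{iwai}. By Theorem \ref{main} (3), $f$ is not locally trivial. So the second assertion follows from Theorem \ref{HIM}.
\end{proof}

\begin{rem}
If $Y$ is an elliptic curve, then $X$ has dimension five. We do not know whether Question \ref{question} (1) also has a negative answer for fibers of dimension two or three.
\end{rem}

\section{On the case of rationally connected varieties}

In this section, we prove Theorem \ref{mmp}. The point is that a divisor along which $T_X$ fails to be nef can be subtracted from $-K_X$.

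\begin{prop}\label{strict}
Let $X$ be a normal $\mathbb{Q}$-factorial projective variety of dimension $n\ge2$ with pseudo-effective tangent sheaf, and let $E$ be a prime divisor on $X$. Assume that through a very general point of $E$ there passes an irreducible complete curve $C\subset X_{\reg}$ such that $T_X|_C$ is not nef. Then $-K_X-wE$ is pseudo-effective for some $w>0$.
\end{prop}

\begin{proof}
Step 1. Take a very ample divisor $A$ satisfying \eqref{gg}. For each $a>0$, choose $b=b(a)$ as in \eqref{gg} and put
$$
m:=ab,\qquad r:=\binom{m+n-1}{n-1},\qquad R:=\binom{m+n-1}{n}=\frac{rm}{n}.
$$
On $X_{\reg}$, the bundle $\Sym^m(T_X)$ has rank $r$ and determinant $\OO(-RK_X)$. Choose sections $\tau_1,\dots,\tau_r$ of $\Sym^m(T_X)\otimes\OO(bA)$ which form a basis at a general point. Their wedge product is a non-zero section
$$
\delta_a\in H^0(X,\OO_X(-RK_X+rbA)).
$$
Only countably many sections $\delta_a$ occur. So we can fix a point $x\in E\cap X_{\reg}$, lying on a curve $C$ as in the statement, such that $\mult_x\delta_a=\operatorname{ord}_E\delta_a$ for all $a$.

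Step 2. Let $\pi\colon P:=\PP(T_{X_{\reg}})\to X_{\reg}$ be the projection and $\zeta$ the tautological line bundle. Since $T_X|_C$ is not nef, there is an irreducible complete curve $\Gamma\subset P$ with $\pi(\Gamma)=C$ and $\zeta\cdot\Gamma<0$. Fix a point $q\in\Gamma$ over $x$.

We regard each $\tau_i$ as a section of $\zeta^m\otimes\pi^*\OO(bA)$. By Lemma \ref{mult},
$$
\mult_q\tau_i\ \ge\ m\,\frac{-\zeta\cdot\Gamma-a^{-1}\pi^*A\cdot\Gamma}{H\cdot\Gamma}.
$$
Hence there is a rational number $\epsilon\in(0,1)$, independent of $a$, such that
$$
\mult_q\tau_i\ \ge\ \mu:=\lceil\epsilon m\rceil
$$
for all $i$ and all large $a$.

Step 3. Take a frame $\xi_1,\dots,\xi_n$ of $T_X$ near $x$ such that $\xi_2,\dots,\xi_n$ vanish at $q$ as sections of $\zeta$. Trivialize $\OO(A)$ near $x$, and write
$$
\tau_i=\sum_{I}c_{i,I}\,\xi_1^{m-|I|}\xi_2^{I_2}\cdots\xi_n^{I_n},\qquad I=(I_2,\dots,I_n),\quad |I|\le m .
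$$
By Step 2, we have $\mult_xc_{i,I}\ge\mu-|I|$. Since $\delta_a=\det(c_{i,I})$ near $x$, we obtain
$$
\operatorname{ord}_E\delta_a=\mult_x\delta_a\ \ge\ \sum_{|I|<\mu}(\mu-|I|)=\binom{\mu+n-1}{n}.
$$
As $\mu\le m$, the last number satisfies
$$
\binom{\mu+n-1}{n}=R\prod_{j=0}^{n-1}\frac{\mu+j}{m+j}\ \ge\ \epsilon^nR .
$$
Dividing the divisor of $\delta_a$ by $R$, we see that $-K_X-\epsilon^nE+\frac{n}{a}A$ is $\mathbb{Q}$-linearly equivalent to an effective divisor. Letting $a\to\infty$, we obtain the assertion with $w=\epsilon^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mmp}]
Every variety in the sequence is $\mathbb{Q}$-factorial and terminal, and its tangent sheaf is pseudo-effective by Lemma \ref{descent}. Bigness is preserved by push-forward under birational contractions, and is unchanged by flips. So it is enough to treat one divisorial contraction $h\colon W\to W'$, and to show that $-K_W$ is big if $-K_{W'}$ is big. Let $E$ be the exceptional divisor and $n=\dim W$.

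We check the assumption of Proposition \ref{strict}. Let $k\ge1$ be the dimension of a general fiber of $E\to h(E)$. Since $W$ is terminal, its singular locus has dimension at most $n-3$. Hence it meets a general fiber in dimension at most $k-2$. Cutting the fiber through a general point $x\in E$ by general hypersurfaces through $x$, we find an irreducible complete curve $C\subset W_{\reg}$ which contains $x$ and is contracted by $h$. In particular $E\cdot C<0$.

The conormal map $\OO(-E)|_C\to\Omega_W|_C$ is non-zero, because $E$ is smooth at $x$. Thus, on the normalization of $C$, the bundle $T_W$ has a quotient line bundle of negative degree. By Proposition \ref{strict}, $-K_W-wE$ is pseudo-effective for some $w>0$.

Write $K_W=h^*K_{W'}+cE$ with $c>0$. Then
$$
-K_W=\frac{w}{c+w}\,h^*(-K_{W'})+\frac{c}{c+w}\,(-K_W-wE).
$$
The first term is big and the second is pseudo-effective. Therefore $-K_W$ is big.
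\end{proof}

\begin{proof}[Proof of Corollary \ref{bigcor}]
Case (1) follows directly from Theorem \ref{mmp}.

In case (2), we run a $K_X$-minimal model program over $Z$. By \cite{BCHM}, it can be chosen to end with a birational morphism $h\colon X'\to Z$ such that $K_{X'}$ is $h$-nef. By the negativity lemma, the exceptional divisor $h^*K_Z-K_{X'}$ is effective. Hence $-K_{X'}$ is big, and Theorem \ref{mmp} applies.

Case (3) follows from (2). Indeed, a smooth rational surface has a birational morphism to $\PP^2$ or to a Hirzebruch surface, and these have big anticanonical divisors.
\end{proof}

\section{An almost nef tangent bundle which is not pseudo-effective}

The simplest family which is not locally trivial is a degeneration of $\PP^1\times\PP^1$ to the Hirzebruch surface $\mathbb{F}_2$. We show that it cannot replace the family of Theorem \ref{main}, although its tangent bundle is almost nef.

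\begin{proof}[Proof of Theorem \ref{almost}]
Let $Y$ be an elliptic curve and $o\in Y$. On $Y\times\PP^1$, we push out the Euler sequence
$$
0\to\OO_{\PP^1}(-1)\to\OO^{\oplus2}\to\OO_{\PP^1}(1)\to0
$$
by the canonical section of $\OO_Y(o)$. This gives an $\mathrm{SL}_2$-equivariant extension
\begin{equation}\label{jump}
0\to\OO_Y(o)\boxtimes\OO_{\PP^1}(-1)\to V\to\OO_Y\boxtimes\OO_{\PP^1}(1)\to0 .
\end{equation}
Set $X:=\Psub(V)$, and let $f\colon X\to Y$ be the projection.

Step 1. Over $Y\setminus\{o\}$, the fibers of $f$ are $\PP^1\times\PP^1$ with the diagonal action of $\mathrm{SL}_2$. This action has an open orbit. Hence $T_{X/Y}$ is globally generated on a non-empty Zariski open set $U$. On any curve meeting $U$, the bundle $T_X$ is an extension of the trivial bundle $f^*T_Y$ by a nef bundle. So $T_X$ is almost nef.

Step 2. The fiber $X_o$ is $\Psub(\OO(-1)\oplus\OO(1))=\mathbb{F}_2$. Let $\Sigma\subset X_o$ be the negative section, which corresponds to the subbundle $\OO(1)$. Its normal bundle $N$ in $X$ fits into
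\begin{equation}\label{normal}
0\to\OO_{\PP^1}(-2)\to N\to f^*T_Y|_\Sigma=\OO_{\PP^1}\to0 .
\end{equation}
If \eqref{normal} split, then the subbundle $\OO(1)$ would extend to the first order neighborhood of $\{o\}\times\PP^1$. It would split \eqref{jump} there. This is impossible, because the class of \eqref{jump} has only a simple zero at $o$. Therefore $N\simeq\OO(-1)^{\oplus2}$. In particular, the surface $\PP(N)\subset\PP(T_X)$ is covered by curves of degree $-1$ for the tautological bundle $\zeta$.

Step 3. The quotient $T_X\to f^*T_Y=\OO_X$ defines a section $\iota\colon X\to\PP(T_X)$ with $\iota^*\zeta\simeq\OO_X$ and $\iota(\Sigma)\subset\PP(N)$. Fix $x\in\Sigma$ and a curve $\Gamma$ through $\iota(x)$ with $\zeta\cdot\Gamma=-1$.

Let $A$ be very ample on $X$, and denote its pull-back to $\PP(T_X)$ by the same letter. Let $\tau$ be a section of $\Sym^{ab}(T_X)\otimes A^b$. Then $\iota^*\tau$ is a section of $A^b$, and Lemma \ref{mult} gives
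$$
\mult_x\iota^*\tau\ \ge\ b\,\frac{a-A\cdot\Gamma}{H\cdot\Gamma}.
$$
On the other hand, a non-zero section of $A^b$ has multiplicity at most $b\,(A^3)$ at every point. Hence, once $a$ is large, $\iota^*\tau=0$ for all $b$ and all $\tau$. For such $a$, the bundle $\Sym^{ab}(T_X)\otimes A^b$ is not globally generated at any point. Therefore $T_X$ is not pseudo-effective.
\end{proof}

\end{document}
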